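\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\n}{\bm n}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\wL}{\widetilde L}
\newcommand{\oL}{\overline L}

\title{\bf An elementary convergence proof for the perfectly matched layer method
in transient acoustic-elastic interaction above a rough surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider transient acoustic waves interacting with a bounded elastic body above an unbounded
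rough surface. Wei, Yang and Zhang truncated this problem by a perfectly matched layer (PML) with a
real coordinate stretching, and proved exponential convergence by comparing Dirichlet-to-Neumann
operators. We give a short proof of their estimate. A change of variables turns the PML problem into
the original equations in a taller strip. If the wave cannot reach the top of this strip by the
final time, the PML solution is exact. Otherwise the exponential factor in the estimate is bounded
below, and the estimate follows from the energy inequality. The proof needs one time derivative of
the source instead of three, and its constants do not depend on the final time.
\end{abstract}

\section{Introduction}

An acoustic source is switched on in a fluid that lies above an unbounded rough surface and contains
an elastic body. The pressure in the fluid and the displacement of the body then solve two wave
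equations coupled across the surface of the body. Time-dependent interaction problems of this kind
are analysed in \cite{HSW,BGL} for a bounded body and in \cite{GLZ} for an unbounded interface. Above
a rough surface, outgoing waves are singled out by the angular spectrum representation of \cite{CM}.

B\'erenger's perfectly matched layer (PML) \cite{Ber} is a standard way of truncating such problems.
For the time-domain wave equation, error estimates were obtained by Diaz and Joly \cite{DJ} for a flat
layer, by Chen \cite{Chen} and Bryan and Vogelius \cite{BV} for a circular layer, and by B\'ecache and
Kachanovska \cite{BK} in waveguides. These papers use a complex stretching of the coordinates. A real
stretching, whose size is tied to the final time $T$, was used for Maxwell's equations in
\cite{WYZ1,CLW} and for the present problem by Wei, Yang and Zhang \cite{WYZ}.

The main result of \cite{WYZ}, Theorem 3.4 there, states that the PML error decays exponentially in
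the product of the thickness $L$ and the parameter $\sigma_0$ of the layer. It is proved in the
Laplace domain. The Dirichlet-to-Neumann (DtN) operator of the layer is computed and compared with
the exact one. The difference is carried to the solutions by trace, coercivity and stability
estimates, and low and high frequencies are then integrated separately. We know of no other proof.

In this paper we show that none of this comparison is needed. The PML problem is the original problem
with a Dirichlet lid placed at a distance $\wL=L+T\sigma_0L/(m+1)$ above the region of interest, where
$m$ is the degree of the PML profile. Let $c$ be the sound speed. If $\wL\ge cT$, the wave does not
reach the lid and the error is zero. If $\wL<cT$, then $\sigma_0L/c<m+1$, so the claimed exponential
bound asks only that the error be bounded. This follows from the energy inequality.

The ingredients are classical. That a real stretching slows waves down is familiar from mapping
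methods and super-grid layers \cite{GO,AC}. That a boundary has no effect before the wave reaches it
is the usual finite speed of propagation, and PML errors are described through waves returning from
the outer boundary in \cite{DJ,BK}. Our energy argument is of the type used in \cite{GLZ,BGL}. The
length $\wL$ and the inequality \eqref{beta} below already occur in \cite{WYZ}. Our contribution is
the observation that these facts alone imply the convergence theorem.

The paper is arranged as follows. Section \ref{s2} states the interaction problem and proves the
propagation and energy lemmas. Section \ref{s3} removes the stretching and proves the error estimate.
Section \ref{s4} contains concluding comments. The appendix records, for completeness, why the
solutions exist.

\section{The acoustic-elastic interaction problem}\label{s2}

We use the setting of \cite{WYZ}. Write $x=(\tilde x,x_3)$ with $\tilde x\in\R^2$. The rough surface
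$\G_f$ is the graph of a bounded function $f\in C^2(\R^2)$. The body is a bounded Lipschitz domain
$\Om$ whose closure lies above $\G_f$. Its boundary is $\G$, with outward unit normal $\n$. The fluid
fills $\Om^c=\{x_3>f(\tilde x)\}\setminus\overline\Om$. Fix $h>\sup f$ with
$\overline\Om\subset\{x_3<h\}$, and for $a\ge h$ put
\[
\G_a=\{x_3=a\},\qquad \Om_a=\Om^c\cap\{x_3<a\}.
\]
The sound speed $c$ and the densities $\rho_0$ of the fluid and $\rho_e$ of the body are positive
constants. The strain and stress are $\bm\varepsilon(\bu)=\frac12(\na\bu+\na\bu^T)$ and
$\bm\sigma(\bu)=\lambda(\dive\bu)\mathbb I+2\mu\bm\varepsilon(\bu)$, where $\mu>0$ and
$3\lambda+2\mu\ge0$.\footnote{The standing hypothesis in \cite{WYZ} is printed as $\mu\ge0$. The
coercivity constant there vanishes when $\mu=0$, so $\mu>0$ is needed there too, already for the
existence of a displacement in $H^1(\Om)^3$.}
Throughout, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\Om,c,\rho_0,\rho_e,\lambda,\mu$.

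The source is supported in $\Om_h$ and satisfies
\begin{equation}\label{g}
g\in H^1(0,T;L^2(\Om_h)),\qquad g|_{t=0}=0.
\end{equation}
This is weaker than the assumption $g\in H^3(0,T;L^2(\Om_h))$, $g=\pa_tg=\pa_t^2g=0$ at $t=0$, made
in \cite{WYZ}. We take the fields to be real, since real and imaginary parts can be treated separately.

The pressure $p$ and the displacement $\bu$ have zero initial data and satisfy
\begin{equation}\label{orig}
\begin{cases}
\pa_t^2p-c^2\Delta p=\pa_tg&\text{in }\Om^c\times(0,T),\\
\rho_e\pa_t^2\bu-\dive\bm\sigma(\bu)=\bm0&\text{in }\Om\times(0,T),\\
\pa_np=-\rho_0\n\cdot\pa_t^2\bu,\quad\bm\sigma(\bu)\n=-p\n&\text{on }\G\times(0,T),\\
p=0&\text{on }\G_f\times(0,T),
\end{cases}
\end{equation}
together with the upward angular spectrum representation
\begin{equation}\label{uasr}
\hat{\check p}(\xi,a,s)=e^{-\beta(a-h)}\,\hat{\check p}(\xi,h,s)\quad(a>h),\qquad
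\beta=\sqrt{s^2/c^2+|\xi|^2},\quad\Rt\beta>0.
\end{equation}
Here $\check{\ }$ is the Laplace transform in $t$, and $\hat{\ }$ is the Fourier transform in
$\tilde x$. As usual, \eqref{uasr} refers to a continuation of $p$ to all $t>0$ such that
$e^{-\kappa t}p\in L^2(\G_a\times(0,\infty))$ for $a\ge h$ and all large $\kappa=\Rt s$.

To state the weak formulation, set
\begin{gather*}
H_a=\{q\in H^1(\Om_a):q=0\text{ on }\G_f\cup\G_a\}\times H^1(\Om)^3,\\
\|(q,\bv)\|_a^2=\|q\|_{H^1(\Om_a)}^2+\|\bv\|_{H^1(\Om)^3}^2,\qquad
b(\bu,\bv)=\int_\Om\bm\sigma(\bu):\bm\varepsilon(\bv)\,dx.
\end{gather*}
The form $b$ is symmetric, and
$b(\bv,\bv)=2\mu\|\bm\varepsilon(\bv)-\frac13(\dive\bv)\mathbb I\|_{L^2}^2
+(\lambda+\frac23\mu)\|\dive\bv\|_{L^2}^2\ge0$. Korn's inequality gives
\begin{equation}\label{korn}
\|\bv\|_{H^1(\Om)^3}^2\lesssim b(\bv,\bv)+\|\bv\|_{L^2(\Om)^3}^2,\qquad\bv\in H^1(\Om)^3.
\end{equation}
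For $3\lambda+2\mu>0$ this is the classical inequality \cite[Chapter 10]{McL}. The endpoint
$3\lambda+2\mu=0$ is its trace-free form, which holds on Lipschitz domains in dimension three
\cite[Theorem 1.1]{Dain}.

Extend all functions by zero to $t<0$. Testing \eqref{orig} with $(q,\bv)\in H_a$ gives
\begin{align}
\int_{\Om_a}\big(c^{-2}\pa_t^2p\,q+\na p\cdot\na q\big)dx-\rho_0\int_\G(\n\cdot\pa_t^2\bu)\,q\,d\gamma
&=c^{-2}\int_{\Om_h}\pa_tg\,q\,dx,\label{w1}\\
\rho_e\int_\Om\pa_t^2\bu\cdot\bv\,dx+b(\bu,\bv)+\int_\G p\,\n\cdot\bv\,d\gamma&=0.\label{w2}
\end{align}
These are identities between distributions on $(-\infty,T)$, so they include the initial conditions.
A \emph{solution of the interaction problem} is a pair $(p,\bu)$ with $p=0$ on $\G_f$ that satisfies
\eqref{uasr} and, for every $a>h$, lies in $L^2(0,T;H^1(\Om_a)\times H^1(\Om)^3)$ and satisfies
\eqref{w1}--\eqref{w2} for all $(q,\bv)\in H_a$. We compare it with the problem that has a Dirichlet
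lid at height $a$:
\[
(P_a)\qquad\text{find $(p,\bu)\in L^2(0,T;H_a)$ satisfying \eqref{w1}--\eqref{w2} for all
$(q,\bv)\in H_a$.}
\]

\begin{lemma}\label{prop}
If $a\ge h+cT$, then a solution of the interaction problem, restricted to $\Om_a\cup\Om$, solves $(P_a)$.
\end{lemma}

\begin{proof}
We only have to show that $p=0$ on $\G_a\times(0,T)$. Let $\kappa=\Rt s$. By the triangle inequality,
\begin{equation}\label{beta}
2(\Rt\beta)^2=|\beta^2|+\Rt(\beta^2)
\ge\Big(\frac{|s|^2}{c^2}-|\xi|^2\Big)+\Big(\frac{\Rt(s^2)}{c^2}+|\xi|^2\Big)=\frac{2\kappa^2}{c^2}.
\end{equation}
Hence $|e^{-\beta(a-h)}|\le e^{-\kappa T}$. By \eqref{uasr} and Plancherel's theorem in $(\tilde x,t)$,
\[
\int_0^T\|p\|_{L^2(\G_a)}^2dt\le e^{2\kappa T}\int_0^\infty e^{-2\kappa t}\|p\|_{L^2(\G_a)}^2dt
\le\int_0^\infty e^{-2\kappa t}\|p\|_{L^2(\G_h)}^2dt.
\]
The right side tends to zero as $\kappa\to\infty$, by dominated convergence.
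\end{proof}

\begin{lemma}\label{energy}
For every $a>h$, a solution of $(P_a)$ satisfies
\begin{equation}\label{stab}
\int_0^T\|(p,\bu)\|_a^2\,dt\lesssim T^2(1+T)^4\|\pa_tg\|_{L^2(0,T;L^2(\Om_h))}^2.
\end{equation}
In particular, $(P_a)$ has at most one solution.
\end{lemma}

\begin{proof}
Convolve $p,\bu,g$ in $t$ with a nonnegative mollifier supported in $(0,\epsilon)$. This preserves
$(P_a)$ and does not increase the right side of \eqref{stab}, and the mollified pair tends to
$(p,\bu)$ in $L^2(0,T;H_a)$ as $\epsilon\to0$. So we may assume that $(p,\bu)$ is a smooth
$H_a$-valued function of $t\le T$ that vanishes for $t\le0$. Put
\[
E(t)=c^{-2}\|\pa_tp\|_{L^2(\Om_a)}^2+\|\na p\|_{L^2(\Om_a)^3}^2
+\rho_0\rho_e\|\pa_t^2\bu\|_{L^2(\Om)^3}^2+\rho_0\,b(\pa_t\bu,\pa_t\bu).
\]
Take $q=\pa_tp$ in \eqref{w1}, take $\bv=\rho_0\pa_t^2\bu$ in the time derivative of \eqref{w2}, and
add. The two integrals over $\G$ cancel, leaving
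\[
\tfrac12E'(t)=c^{-2}\int_{\Om_h}\pa_tg\,\pa_tp\,dx\le c^{-1}\|\pa_tg\|_{L^2(\Om_h)}E(t)^{1/2}.
\]
Let $G=\|\pa_tg\|_{L^1(0,T;L^2(\Om_h))}$. Since $E(0)=0$, integration gives
$\max E\le2c^{-1}G(\max E)^{1/2}$. Thus $E\le4G^2/c^2$ on $[0,T]$.

Integrating $\pa_tp$ and $\pa_t^2\bu$ in time gives $\|p\|_{L^2}+\|\pa_t\bu\|_{L^2}\lesssim TG$. By
\eqref{korn}, $\|\pa_t\bu\|_{H^1}\lesssim(1+T)G$, and so $\|\bu\|_{H^1}\lesssim T(1+T)G$. Altogether
$\|(p,\bu)\|_a\lesssim(1+T)^2G$ on $[0,T]$. Square, integrate over $(0,T)$, and use
$G^2\le T\|\pa_tg\|_{L^2(0,T;L^2(\Om_h))}^2$ to obtain \eqref{stab}. Uniqueness follows by linearity.
\end{proof}

\section{The time-domain PML problem}\label{s3}

\subsection{The PML problem and its reduction to a taller strip}

Let $L,\sigma_0>0$ and let $m\ge1$ be an integer. With the choice $s_1=1/T$ made in \cite{WYZ}, the
PML profile is
\[
\sigma(x_3)=
\begin{cases}
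1,&x_3\le h,\\
1+T\sigma_0\big(\frac{x_3-h}{L}\big)^m,&h<x_3\le h+L.
\end{cases}
\]
Put $\mathbb D=\operatorname{diag}(\sigma,\sigma,1/\sigma)$. The \emph{PML problem} is obtained from
\eqref{orig} by replacing the first equation and the radiation condition with
\begin{equation}\label{pml}
\sigma\,\pa_t^2p_{pml}-c^2\na\cdot(\mathbb D\na p_{pml})=\pa_tg\ \text{ in }\Om_{h+L}\times(0,T),
\qquad p_{pml}=0\ \text{ on }\G_{h+L}\times(0,T).
\end{equation}
In weak form, $(p_{pml},\bu_{pml})\in L^2(0,T;H_{h+L})$ satisfies \eqref{w1}--\eqref{w2} for all
$(q,\bv)\in H_{h+L}$, with the first integral in \eqref{w1} replaced by
\begin{equation}\label{wpml}
\int_{\Om_{h+L}}\big(c^{-2}\sigma\,\pa_t^2p_{pml}\,q+\mathbb D\na p_{pml}\cdot\na q\big)dx.
\end{equation}
Define
\[
\Phi(x)=\Big(\tilde x,\ h+\int_h^{x_3}\sigma(\tau)\,d\tau\Big),\qquad
\oL=\frac{\sigma_0L}{m+1},\qquad \wL=\int_h^{h+L}\sigma(\tau)\,d\tau=L+T\oL.
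\]

\begin{lemma}\label{stretch}
The pair $(p_{pml},\bu_{pml})$ solves the PML problem if and only if
$(p_{pml}\circ\Phi^{-1},\bu_{pml})$ solves $(P_{h+\wL})$. Moreover, $p_{pml}\circ\Phi^{-1}=p_{pml}$ in $\Om_h$.
\end{lemma}

\begin{proof}
The map $\Phi$ is a bi-Lipschitz $C^1$ diffeomorphism from $\Om_{h+L}$ onto $\Om_{h+\wL}$, and it is
the identity for $x_3\le h$. So $(q,\bv)\mapsto(q\circ\Phi^{-1},\bv)$ maps $H_{h+L}$ isomorphically
onto $H_{h+\wL}$. For $y=\Phi(x)$ we have $dy=\sigma\,dx$ and $\pa_{y_3}=\sigma^{-1}\pa_{x_3}$. This
turns \eqref{wpml} into the first integral of \eqref{w1} with $a=h+\wL$. All other terms involve only
points with $x_3\le h$ and are unchanged.
\end{proof}

\subsection{Exponential convergence of the PML solution}

The last assertion of the following theorem is \cite[Theorem 3.4]{WYZ}.

\begin{theorem}\label{main}
Assume \eqref{g}. Let $(p,\bu)$ solve the interaction problem, let $(p_{pml},\bu_{pml})$ solve the
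PML problem, and put
\[
\mathcal E=\int_0^T\Big(\|p-p_{pml}\|_{H^1(\Om_h)}^2+\|\bu-\bu_{pml}\|_{H^1(\Om)^3}^2\Big)dt.
\]
If $\wL\ge cT$, then $\mathcal E=0$. For all $T,L,\sigma_0,m$ and every $\theta\ge0$,
\begin{equation}\label{est}
\mathcal E\lesssim T^2(1+T)^4\,e^{\theta(1-\oL/c)}\,\|\pa_tg\|_{L^2(0,T;L^2(\Om_h))}^2.
\end{equation}
In particular, if also $g\in H^3(0,T;L^2(\Om_h))$, then with $\gamma_1=\gamma_2=e^{4(m+1)}$,
\begin{equation}\label{wyz}
\mathcal E\lesssim\max\{1,T^2\}(T^4+T^2)(\gamma_1+\gamma_2)(1+\sigma_0T)^2
\frac{e^{-4\sigma_0L/c}}{(1-e^{-2\sigma_0L/c})^2}\,\|g\|_{H^3(0,T;L^2(\Om_h))}^2.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\wL\ge cT$. By Lemmas \ref{prop} and \ref{stretch}, both $(p,\bu)$ and
$(p_{pml}\circ\Phi^{-1},\bu_{pml})$ solve $(P_{h+\wL})$. They coincide by Lemma \ref{energy}, so
$\mathcal E=0$.

Suppose now that $\wL<cT$. The same two pairs solve $(P_{h+cT})$ and $(P_{h+\wL})$, respectively, so
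each satisfies \eqref{stab}. By the triangle inequality,
\[
\mathcal E\lesssim T^2(1+T)^4\|\pa_tg\|_{L^2(0,T;L^2(\Om_h))}^2.
\]
In this case $T\oL<\wL<cT$, so $e^{\theta(1-\oL/c)}\ge1$. This proves \eqref{est} in both cases.

Finally take $\theta=4(m+1)$, for which $e^{\theta(1-\oL/c)}=e^{4(m+1)}e^{-4\sigma_0L/c}$. We have
$T^2(1+T)^4\le8\max\{1,T^2\}(T^4+T^2)$, and the factors $(1+\sigma_0T)^2$ and
$(1-e^{-2\sigma_0L/c})^{-2}$ are at least $1$. Hence \eqref{est} implies \eqref{wyz}.
\end{proof}

\begin{remark}
In \cite{WYZ} the constants $\gamma_1,\gamma_2$ may depend on $T$; here they depend only on the fixed
integer $m$. The computation in \cite{WYZ} leads to the factor $e^{-4\oL/c}$ and then takes $m=1$,
which gives $e^{-2\sigma_0L/c}$ rather than the stated $e^{-4\sigma_0L/c}$. Theorem \ref{main} gives
the stated factor for every $m$. With $\theta=4$ it also gives $e^{-4\oL/c}$, with a constant
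independent of $m$.
\end{remark}

\begin{remark}
The condition $\sigma_0L\ge(m+1)c$ implies $\wL\ge cT$ for every $T$. Thus the logarithmic growth of
$\sigma_0$ or $L$ with $T$ suggested in \cite[Remark 3.5]{WYZ} is not needed.
\end{remark}

\section{Conclusion}\label{s4}

The exponential error estimate for this PML follows from a change of variables, finite speed of
propagation and the energy inequality. The proof also explains how the layer works: it delays waves
and does not absorb them. Once the delay reaches $T$, the truncation is exact. This is a statement
about the continuous problem. Vertical wavelengths in the layer are shortened by a factor of up to
$1+\sigma_0T$, and the effect of this on a discretization is not addressed here.

\appendix
\section{Laplace transform and existence of the solutions}

The proof of Theorem \ref{main} does not use this appendix. Its purpose is to confirm that the
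solutions defined above exist and are those constructed in \cite{WYZ}. The argument is the standard
one; see \cite{GLZ,WYZ}.

Extend $g$ to a function in $H^1(0,\infty;L^2(\Om_h))$. Let $h<a\le\infty$, where $\Om_\infty=\Om^c$
and $\G_\infty=\emptyset$, and complexify $H_a$. For $\kappa=\Rt s>0$, take the Laplace transform
$\check w(s)=\int_0^\infty e^{-st}w(t)\,dt$ of \eqref{w1} and \eqref{w2}, with conjugated test
functions. Multiply the two equations by $s^{-1}$ and $\rho_0\bar s$, respectively, and add. This
gives a variational problem on $H_a$ with a bounded sesquilinear form and right side
$c^{-2}\int_{\Om_h}\check g\,\bar q\,dx$. When $(q,\bv)=(\check p,\check{\bu})$, the terms on $\G$ have
a purely imaginary sum, and the real part of the form is $\kappa N^2$, where
\[
N^2=|s|^{-2}\|\na\check p\|_{L^2}^2+c^{-2}\|\check p\|_{L^2}^2
+\rho_0\,b(\check{\bu},\overline{\check{\bu}})+\rho_0\rho_e|s|^2\|\check{\bu}\|_{L^2}^2.
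\]
By \eqref{korn} and the Lax--Milgram theorem there is a unique solution, and
$N\le\|\check g\|_{L^2}/(c\kappa)$. The solution is holomorphic in $s$, because the transformed
equations depend polynomially on $s$. For any $\kappa_0>0$ it satisfies
$\|(\check p,\check{\bu})\|_a\le C(\kappa_0)\|s\check g\|_{L^2}$ on $\Rt s>\kappa_0$.

The Paley--Wiener theorem \cite[Theorem 1.8.3]{ABHN} states that a holomorphic function on
$\Rt s>\kappa_0$ with values in a Hilbert space $X$, whose $L^2$ norms on vertical lines are uniformly
bounded, is the Laplace transform of some $w$ with $e^{-\kappa_0t}w\in L^2(0,\infty;X)$. It applies
here, since $s\check g$ is the transform of $\pa_tg\in L^2(0,\infty;L^2(\Om_h))$. We obtain a pair
$(p,\bu)$ with $e^{-\kappa_0t}(p,\bu)\in L^2(0,\infty;H_a)$ that satisfies \eqref{w1}--\eqref{w2}.

For finite $a$ this solves $(P_a)$. Taking $a=h+\wL$ and applying the substitution of Lemma
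\ref{stretch}, which is equally valid in the $s$-domain, gives the PML solution of \cite{WYZ}.

For $a=\infty$, the function $\hat{\check p}$ is a square integrable solution of
$\pa_{x_3}^2\hat{\check p}=\beta^2\hat{\check p}$ on $x_3>h$. Hence \eqref{uasr} holds, and $(p,\bu)$
solves the interaction problem. Conversely, \eqref{uasr} extends any trace in $H^{1/2}(\G_h)$ to a
function in $H^1(\{x_3>h\})$, because $\Rt\beta\ge\kappa/c$ and $\beta/|\xi|\to1$ as $|\xi|\to\infty$.
So the $s$-domain solution of \cite{WYZ}, extended by \eqref{uasr}, lies in $H_\infty$ and is the one
just constructed.

\end{document}
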